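\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDt}{\dot{\mathcal{D}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Local and nonlocal conservation laws for $K(m,n)$]
{A complete list of local and nonlocal conservation laws for non-integrable
compacton equations of $K(m,n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-integrable $K(m,m)$ compacton equations have exactly four local
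conservation laws. One nonlocal law is also known, and it has been an open
question whether there are others. We determine all local and nonlocal
conservation laws, of any order, for every non-integrable equation
$u_t=D_x^3f(u)+D_xg(u)$ with analytic $f,g$ and $f'\ne0$, and in particular for
all non-integrable $K(m,n)$ equations. By a nonlocal law we mean a conservation
law of an arbitrary finite-dimensional covering. We prove that each of these
equations has a universal covering with at most six nonlocal variables, through
which all other nonlocal variables can be expressed. For $K(m,n)$ we write this
covering down explicitly. It follows that the five known conservation laws of
the Rosenau--Hyman $K(m,m)$ equations, $m>1$, account for all of them.
\end{abstract}
\maketitle

\section*{Introduction}

Rosenau and Hyman \cite{RH} discovered that nonlinear dispersion can confine a
solitary wave to a bounded interval. Their model for these waves, called
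compactons, is the $K(m,n)$ equation, which we write with real parameters as
\begin{equation}\label{kmn}
u_t=aD_x^3(u^n)+bD_x(u^m),\qquad an\neq0,\quad u>0 .
\end{equation}

Vodov\'a \cite{V} proved that for $m=n\neq-2,-\frac12,0,1$ this equation has
exactly four local conservation laws. Her proof uses the Hamiltonian operator
$aD_x^3+bD_x$, which is tied to the case $m=n$. The integrable members of the
whole family were listed in \cite{HEER}, and conservation laws with multipliers
of low order appear in \cite{AG}. For $m=n$ there is also a nonlocal conserved
momentum \cite{RZ}. Hyman \cite{Hy} bases his analysis of compacton collisions
on the resulting five laws, and notes in \cite[\S4.3]{Hy} that the existence of
further nonlocal laws is open.

In the present paper we remove both the restriction $m=n$ and the restriction to
local laws. We consider all non-integrable equations
\begin{equation}\label{fg}
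u_t=D_x^3f(u)+D_xg(u),\qquad f'\ne0,
\end{equation}
with $f,g$ analytic on an interval. Nonlocality is understood in the standard
sense of finite-dimensional coverings \cite{KV}. This includes potentials
iterated any number of times, pseudopotentials and the wave functions of
zero-curvature representations, with arbitrary dependence on $x$, $t$ and the
derivatives of $u$.

Theorem~\ref{main} below shows that a single covering, with at most six nonlocal
variables, accounts for all others and for all their conservation laws.
Theorem~\ref{list} makes this explicit for \eqref{kmn}. In the compacton range
$m,n>1$, $b\ne0$, the outcome is as follows.
\begin{center}
\begin{tabular}{l|c|l}
 & local laws & remaining nonlocal structure\\ \hline
$m=n$ & 4 & one nonlocal law\\
$m=n+1$ & 3 & one $\mathfrak{sl}_2$ linear problem\\
$m=n+2$ & 2 & three nonlocal laws\\
all other $m$ & 2 & none
\end{tabular}
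\end{center}
The first row answers the question from \cite{Hy} in the setting of coverings.

What is new is the completeness of these lists. We claim no priority for their
individual entries. In particular, the linear problem for $m=n+1$ is the usual
Schr\"odinger pair, and the laws for $m=n+2$ reflect the Lagrange map \cite{R96}
and the motion of plane curves \cite{GP}.

The idea of governing coverings of all orders by Lie algebras is due to Igonin
\cite{I}. Igonin and Manno \cite{IM} lower the order by gauge transformations,
and find that for certain equations with constant leading coefficient higher
orders contribute only central extensions. We combine such transformations with
Marvan's characteristic element \cite{M} and with canonical densities
\cite{MSS}. The additional ingredient is Lemma~\ref{obstr}, which shows that a
non-conserved canonical density remains an obstruction in every covering. After
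that, a computation of Wahlquist--Estabrook type \cite{WE} finishes the proof.
Prolongations of \eqref{kmn} of this type, whose order is fixed in advance, were
studied by Bracken \cite{B}.

\section{Preliminaries}

We write $u_j$ for the $j$th $x$-derivative of $u$ and refer to \cite{O} for the
formal calculus. We work on a product of small intervals around an arbitrary
point, and shrink it when necessary. The functions $f,g$ are analytic. All other
functions are smooth and depend on finitely many variables. The \emph{order} of
an object is the largest $j$ for which it depends on $u_j$.

A \emph{covering} of $u_t=F(u,\dots,u_3)$ is a finite compatible system
$D_xw^\alpha=X^\alpha$, $D_tw^\alpha=T^\alpha$ for \emph{nonlocal variables}
$w^\alpha$, where $X^\alpha,T^\alpha$ depend on $x,t,w$ and the $u_j$. Put
\[
D=\sum_j u_{j+1}\partial_{u_j},\quad \dot D=\sum_j D^j(F)\partial_{u_j},\quad
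X=\partial_x+\sum_\alpha X^\alpha\partial_{w^\alpha},\quad
T=\partial_t+\sum_\alpha T^\alpha\partial_{w^\alpha}.
\]
We regard $X,T$ as vector fields on the $(x,t,w)$-space with the $u_j$ as
parameters. The total derivatives are $D_x=D+X$ and $D_t=\dot D+T$, and
compatibility means
\begin{equation}\label{flat}
DT-\dot DX+[X,T]=0 .
\end{equation}
Let $\fg$ be the real Lie algebra generated by $X$ and $T$ for all values of the
parameters. The covering is \emph{transitive} if $\fg$ spans every tangent space.

A \emph{conservation law} of a covering is an identity $D_tP=D_xQ$, where $P$ is
the density and $Q$ is the flux. It is \emph{trivial} if $P=D_x\Theta$ and
$Q=D_t\Theta$ for a function $\Theta$, and \emph{local} if no nonlocal variables
are present. Its \emph{potential} is a new variable $z$ with $D_xz=P$, $D_tz=Q$.

For equation \eqref{fg} we use the notation
\[
\ph=f',\qquad \rho=\ph^{-1/3},\qquad \Phi'=f,\qquad \Psi=uf-\Phi,\qquad
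v=f(u),\qquad v_j=D^jv .
\]
The densities $u$ and $\Phi$ are always conserved, with fluxes
\begin{equation}\label{Q12}
Q_1=v_2+g,\qquad Q_2=fv_2-\tfrac12v_1^2+\textstyle\int fg'\,du .
\end{equation}
If $g''\in\R\ph$, we can take $g=\mu\Phi+\beta u$, and then
\begin{equation}\label{xlaw}
D_t\bigl((x+\beta t)u+\mu t\Phi\bigr)=D_x\bigl((x+\beta t)Q_1-v_1+\mu tQ_2\bigr).
\end{equation}

Let $\cP$ be the space of polynomials in $u$ of degree at most two. For
$q\in\cP$ put
\begin{equation}\label{Lam}
\Lambda(q)=q\ph'+\tfrac32q'\ph=\bigl(qf-\tfrac12q'\Phi\bigr)''
=\frac{3}{2\rho}\Bigl(\frac q{\rho^2}\Bigr)',\qquad \cL=\Lambda(\cP).
\end{equation}
We call $f$ \emph{special} if $\rho^2\in\cP$. Otherwise $\Lambda$ is injective.
Writing $\equiv$ for equality modulo total space derivatives, and using
$(\rho^3\rho'')'=\frac12\rho^2(\rho^2)'''$, we have
\begin{equation}\label{rhodot}
\dot D\rho\equiv\rho'v_3\equiv\tfrac12(\rho')_{vv}\,v_1^3
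=\frac{(\rho^2)'''}{4\rho^4}\,u_1^3 .
\end{equation}

Suppose now that $f$ is special. Then $\eps=\rho^3\rho''$ is constant, and the
usual reciprocal transformation applies, cf.\ \cite{MSS,HEER}. Define $h(u)$ and
$s(u)$ by $h'=\rho g''$ and $s'=\rho^{-2}$. We have $\dot D\rho=D\sigma$ with
\[
\sigma=\rho'v_2-\tfrac12\eps v_1^2+\rho g'-h,
\]
so $D_y=\rho^{-1}D_x$ and $D_\tau=D_t-\sigma D_y$ commute. In terms of
$s_j=D_y^js$ we find $v_1=s_1$, $v_2=\rho s_2$ and
$v_3=\rho^2s_3+\rho^3\rho's_1s_2$, which gives
\begin{equation}\label{seq}
D_\tau s=s_3+\tfrac12\eps s_1^3+hs_1 .
\end{equation}
Hence, for any function $K(s)$,
\begin{equation}\label{sdot}
D_\tau K\equiv\tfrac12(K_{sss}+\eps K_s)s_1^3,\qquad D_\tau(s_1^2)\equiv h_ss_1^3 .
\end{equation}
Choose $\kappa(u)$ with $\kappa''=-\ph h$. Then $K=\kappa/\rho$ satisfies
$K_{ss}+\eps K=\rho^3\kappa''=-h$, so $\frac12s_1^2+K$ is conserved for
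\eqref{seq}. Since $D_t(\rho\xi)=\rho D_\tau\xi+D_x(\sigma\xi)$ for any $\xi$,
equation \eqref{fg} has the conserved density
\begin{equation}\label{eta}
\eta=\tfrac12\rho v_1^2+\kappa=\tfrac12\rho^{-5}u_1^2+\kappa,
\qquad \dot D\eta=DQ_\eta .
\end{equation}

The functions $1/\rho$ and $u/\rho$ solve $\chi_{ss}+\eps\chi=0$. Their pairwise
products span $\rho^{-2}\cP$, which is therefore the kernel of
$\partial_s^3+4\eps\partial_s$. As $\Lambda(q)/\ph=\frac32(q/\rho^2)_s$ and
$g''/\ph=h_s$, we obtain, for special $f$,
\begin{equation}\label{crit}
g''\in\cL\iff h_{sss}+4\eps h_s=0 .
\end{equation}
When these conditions hold, \eqref{seq} is linear or is one of the KdV, Gardner
and Calogero--Degasperis--Fokas equations, all of which are integrable
\cite{MSS}. Accordingly, we call \eqref{fg} \emph{non-integrable unless $f$ is
special and $g''\in\cL$}.

For \eqref{kmn} we have
\begin{equation}\label{powers}
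\Lambda(u^j)=an\bigl(n-1+\tfrac32j\bigr)u^{n+j-2}\quad(j=0,1,2),\qquad
g''=bm(m-1)u^{m-2},
\end{equation}
and $f$ is special exactly for $n=1,-\frac12,-2$. With $b\ne0$ the excluded cases
are thus $n=1$ with $m=0,1,2,3$; $n=-2$ with $m=-2,-1,0,1$; and $n=-\frac12$
with $m=-\frac12,0,1,\frac32$. This is precisely the list of integrable $K(m,n)$
equations in \cite[Theorem~1]{HEER}.

\section{Main results}

From now on \eqref{fg} is non-integrable. We start with two lemmas that use only
\eqref{flat}. We shall apply them both to \eqref{fg} and to \eqref{seq}. In the
second case $u_j$ stands for $s_j$, $\ph=1$, and the pair $X,T$ is replaced by
$\rho^{-1}X$, $T-\sigma\rho^{-1}X$. In both cases the linearization of $F$ and
its formal adjoint have the form
\[
F_*=\ph D^3+3D(\ph)D^2+\cdots,\qquad
L:=-F_*^\dagger=\sum_i l_iD^i=\ph D^3+l_1D+l_0,
\]
where the $l_i$ have order at most two.

Let $\fV$ be the Lie algebra of vector fields on the $(x,t,w)$-space depending on
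the parameters $u_j$. By \eqref{flat}, the operators $\cD=D+\ad X$ and
$\cDt=\dot D+\ad T$ are commuting derivations of $\fV$. We write $\dot c=\cDt c$,
and let $L$ act on $\fV$ with $\cD$ in place of $D$.

Introduce a scalar variable $\theta$ with $\theta_j=D^j\theta$ and
$\dot D\theta=F_*\theta$. Let $\fV[\theta]$ be the set of finite sums
$\sum\theta_jK_j$ with $K_j\in\fV$, and put
$Y_*\theta=\sum\theta_j\,\partial Y/\partial u_j$. Looking at the highest
$\theta_j$ in $K$ shows that
\begin{equation}\label{top}
K\in\fV[\theta],\quad Y\in\fV,\quad \cD K=\theta Y\quad\Longrightarrow\quad K=0,\ Y=0 .
\end{equation}

Let $X$ have order at most $p\ge1$, and put $N=2p$. Integration by parts gives
\begin{equation}\label{char}
X_*\theta=\theta C+\cD V,\qquad C=\sum_{j=0}^p(-\cD)^j\frac{\partial X}{\partial u_j},
\end{equation}
where $V\in\fV[\theta]$ contains only $\theta_j$ with $j<p$. The field $C$ is
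the characteristic element, cf.\ \cite{M}. Define $\nabla Y=Y_*\theta+[V,Y]$.
This is a derivation of the bracket, and by \eqref{char}
\begin{equation}\label{comm}
\nabla\cD Y-\cD\nabla Y=\theta[C,Y].
\end{equation}

\begin{lem}\label{lin}
We have $\nabla C=\sum_{j=0}^N\theta_j\gamma_j$ with
$\gamma_N=(-1)^p\,\partial^2X/\partial u_p^2$. Up to terms containing only
$\theta$ and $\theta_1$,
\begin{equation}\label{fcl}
\cDt(\nabla C)=L(\nabla C)+\sum_i(l_{i*}\theta)\,\cD^iC .
\end{equation}
\end{lem}

\begin{proof}
The $j$th summand of $C$ has order at most $p+j$, and
$\gamma_j=\partial C/\partial u_j$ for $j\ge p$. This gives the first claim.

Put $K=T_*\theta-\cDt V$, so that $\nabla\cDt-\cDt\nabla=\ad K$. Linearizing
\eqref{flat} gives $\cD(T_*\theta)=\cDt(X_*\theta)$. Therefore
\[
\cD K=\cDt(\theta C)=\theta\dot C+(F_*\theta)C=\theta(\dot C-LC)+\cD K^0,
\]
where $K^0$ is $\ph\theta_2C$ plus terms in $\theta,\theta_1$. By \eqref{top},
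$\dot C=LC$ and $K=K^0$.

Now apply $\nabla$ to $\dot C=LC$. Since $[C,C]=0$, the term $[K,C]$ contains
only $\theta,\theta_1$. The same is true of $\nabla\cD^iC-\cD^i\nabla C$, which by
\eqref{comm} equals $0$, $\theta[C,\cD C]$ and
$\cD(\theta[C,\cD C])+\theta[C,\cD^2C]$ for $i=1,2,3$ respectively.
\end{proof}

\begin{lem}\label{obstr}
Let $R(u,u_1)$ satisfy $\dot DR\equiv\omega(u)u_1^3$, where $\omega$ is analytic
and not identically zero. Let $c\in\fV$ satisfy $\cD c=0$ and
\begin{equation}\label{ob}
k\,\dot D(R)\,c+R\,\dot c\in\im\cD
\end{equation}
for a constant $k\neq0$. Then $c=0$.
\end{lem}

\begin{proof}
Let $G_j=\delta(\dot D^jR)/\delta u$ be the variational derivatives. They satisfy
the standard identity $G_{j+1}=(\dot D-L)G_j$. The orders of $G_0$ and $G_1$ are
at most two, and $\partial G_1/\partial u_2=-6\omega u_1$. Linearizing the identity
shows inductively that for $j\ge1$ the order of $G_j$ is at most $2j$, and that
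$\ell_j=\partial G_j/\partial u_{2j}$ obeys
\[
\ell_{j+1}=(2j+3)\,\ell_jD\ph-3\ph D\ell_j .
\]
So $\ell_j$ has order $j$ and
$\partial\ell_j/\partial u_j=-6\omega(-3\ph)^{j-1}$. In particular $\ell_j\ne0$ on
a dense set.

Fix $j>p$ and apply $\cDt^{\,j-1}$ to \eqref{ob}. We get $Y\in\fV$ with
\[
\cD Y=\sum_{i=0}^j\dot D^i(R)\,c_i,\qquad \cD c_i=0,\qquad c_j=kc .
\]
Applying $\nabla$ to $\cD c_i=0$ and using \eqref{comm} and \eqref{top}, we find
$\nabla c_i=0$ and $[C,c_i]=0$. Applying $\nabla$ to the equation for $Y$ and
integrating by parts then gives
\[
\cD\nabla Y+\theta[C,Y]=\theta\sum_iG_ic_i+\cD\sum_ib_ic_i
\]
with scalars $b_i$ linear in $\theta,\theta_1,\dots$. By \eqref{top},
$\nabla Y=\sum b_ic_i$ and $[C,Y]=\sum G_ic_i$. The first equality implies
$[C,\nabla Y]=0$. So applying $\nabla$ to the second yields
\[
[\nabla C,Y]=\sum_i(G_{i*}\theta)\,c_i .
\]
The left side does not contain $\theta_{2j}$, because $2j>N$. On the right its
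coefficient is $k\ell_jc$. Hence $c=0$.
\end{proof}

Call a covering \emph{normal} if
\begin{equation}\label{normal}
X=X_0(u)+\eta E,\qquad [X_0(u),E]=0,
\end{equation}
where $E$ does not depend on $u,u_1,\dots$. If $f$ is not special, we require
$E=0$ and omit all terms containing $E$.

\begin{prp}\label{prop1}
Let the variables $w$ define a normal covering, which for special $f$ includes
the potentials of $u$ and $\Phi$. Then any larger covering, with variables
$(w,z)$, becomes normal after an invertible change
$z\mapsto\tilde z(x,t,w,z,u,u_1,\dots)$.
\end{prp}

\begin{proof}
Let $X$ have order at most $p\ge1$. Suppose that $\partial^2X/\partial u_p^2=0$,
so that $X=X^0+u_pX^1$ with $X^0,X^1$ of order less than $p$. By normality of the
smaller covering, $X^1$ has no components along $x,t,w$. Take for $\tilde z$ the
first integrals of $\partial_{u_{p-1}}+X^1$ that equal $z$ at a fixed value of
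$u_{p-1}$. The new $X$ has order less than $p$. Our task is thus to control
$\gamma_N$.

\emph{Step 1: arbitrary $f$.} For \eqref{fg} we have $L=\ph D^3+g'D$, so the sum
in \eqref{fcl} contains only $\theta$. Put $\partial=\rho^{-1}D$, acting on $\fV$
as $\rho^{-1}\cD$. The operator $\rho^{-2}D^3\rho^{-1}$ is monic in $\partial$ and
skew-adjoint for the measure $\rho\,dx$. So it equals
$\partial^3+2W\partial+\partial(W)$ for some function $W$. Hence
\[
\rho L\rho^{-1}=\partial^3+A\partial+\partial(B_1),\qquad
\rho^{-2}F_*\rho^2=\partial^3+A\partial+\partial(B_2),
\]
where $A=2W+\rho g'$, $B_1=W-\int\rho'g'du$ and $B_2=W+\rho g'+\int\rho'g'du$.

Substitute $\theta=\rho^2\vartheta$ and write $\rho\nabla C=\Gamma\vartheta$, where
\[
\Gamma=c\,\partial^N+c_1\partial^{N-1}+c_2\partial^{N-2}+\cdots,\qquad
c=\rho^{N+3}\gamma_N .
\]
With $\nu=\dot D(\rho)/\rho$ we have $[\dot D,\partial]=-\nu\partial$, so the time
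derivative of $\Gamma$ is $\dot\Gamma=(\dot c-N\nu c)\partial^N+\cdots$.
Lemma~\ref{lin} says that the operator
\[
\dot\Gamma-\nu\Gamma-2\Gamma\nu+\Gamma\bigl(\partial^3+A\partial+\partial(B_2)\bigr)
-\bigl(\partial^3+A\partial+\partial(B_1)\bigr)\Gamma
\]
has degree at most one. Its coefficients at $\partial^{N+2}$ and $\partial^{N+1}$
give $\cD c=\cD c_1=0$. The coefficient at $\partial^N$ then gives
\[
\dot c-(N+3)\nu c=\partial\bigl(3c_2-(NA+B_2-B_1)c\bigr).
\]
Multiplying by $\rho$, we obtain \eqref{ob} with $R=\rho$ and $k=-(N+3)$. If $f$
is not special, \eqref{rhodot} and Lemma~\ref{obstr} give $c=0$. The order of $X$
can then be lowered to zero, and we are done.

\emph{Step 2: special $f$ and $p\ge2$.} We apply the lemmas to \eqref{seq}. In
this step $D,\cD,C,\gamma_j$ and the dot refer to that equation, and $\equiv$ in
$\fV$ means equality modulo $\im\cD$.

Since $\rho''=\eps\ph$, the function $\rho$ is a linear combination of $1,u,\Phi$.
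So a linear combination $y$ of $x$, $t$ and the potentials of $u,\Phi$ satisfies
$D_xy=\rho$ and $D_ty=\sigma$. Then $D_yy=1$ and $D_\tau y=0$. Consequently
$\cD c_0=0$ implies $c_0=\cD(yc_0)\equiv0$ and $yc_0=\cD(\frac12y^2c_0)\equiv0$.

Put $A=\frac32\eps s_1^2+h$. Then $F_*=D^3+AD+D(h)$ and $L=D^3+AD+D(A-h)$. For
$j\ge3$ the coefficient of $\theta_j$ in \eqref{fcl} reads
\begin{equation}\label{gj}
\dot\gamma_j=3\cD\gamma_{j-2}+3\cD^2\gamma_{j-1}+\cD^3\gamma_j+\cD(A\gamma_j)
-D(jA+2h)\,\gamma_j-\sum_{i>j}D(b_{ij})\,\gamma_i ,
\end{equation}
where $b_{ij}=\binom{i}{j-1}D^{i-j}A+\binom ijD^{i-j}h$. For $j=2$ the term
$3\eps s_1C$ must be added on the right. This term lies in $\im\cD$, because
setting $\theta_i=s_{i+1}$ in \eqref{char} turns $X_*\theta$ into $DX=\cD X$.

Write $c=\gamma_N$, $Y=\gamma_{N-2}$ and $3B=(N-1)A+2h$. The cases
$j=N+2,N+1,N$ of \eqref{gj} give
\[
\cD c=\cD\gamma_{N-1}=0,\qquad \cD Y=D(B)\,c+\tfrac13\dot c .
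\]
So $Y=Bc+\frac13y\dot c+c_0$ with $\cD c_0=0$, and therefore
$\dot Y\equiv\dot D(B)c+B\dot c$. On the other hand, the case $j=N-2\ge2$ gives
\[
\dot Y\equiv-D(3B-A)\,Y\equiv(3B-A)\,\cD Y\equiv-A\,D(B)\,c+\bigl(B-\tfrac13A\bigr)\dot c .
\]
Comparing the two, we get $3(\dot DB+A\,DB)c+A\dot c\equiv0$. By \eqref{sdot},
\[
\dot Dh+A\,Dh\equiv\dot DA\equiv\tfrac12(h_{sss}+4\eps h_s)s_1^3,
\]
so $3(\dot DB+A\,DB)\equiv(N+1)\dot DA$. We have reached \eqref{ob} with $R=A$ and
$k=N+1$. By non-integrability and \eqref{crit}, Lemma~\ref{obstr} gives $c=0$.

The variable $s_p$ is affine in $u_p$ with nonzero slope, so
$\partial^2X/\partial u_p^2=0$ in the original variables too. We can therefore
lower the order of $X$ to one.

\emph{Step 3: special $f$ and $p=1$.} We return to \eqref{fg}. By Step~1, the
field $E=\rho^5\,\partial^2X/\partial u_1^2$ satisfies $\cD E=0$. The coefficient
of $u_2$ shows that $E$ does not depend on $u_1$. Thus
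$X=X_0(u)+u_1X^1(u)+\eta E(u)$. The change of variables described at the
beginning removes $X^1$ and preserves this form. After it,
$0=\cD E=u_1E'+[X_0,E]$, which is \eqref{normal}.
\end{proof}

Let $\langle\,\cdot\,\rangle$ be $1$ if the enclosed statement holds and $0$
otherwise, and put
\begin{equation}\label{r}
r=\begin{cases}
2+\langle f\text{ is special}\rangle+\langle g''\in\R\ph\rangle,& g''\notin\cL,\\
5+\langle g''\in\R\ph\text{ and }\ph\in\cL\rangle,& g''\in\cL .
\end{cases}
\end{equation}

\begin{prp}\label{prop2}
For every normal covering, $\dim\fg\le r+2$.
\end{prp}

\begin{proof}
\emph{Step 1: solving \eqref{flat}.} From here on $C=X_0'$ and $Z=[X_0,C]$.
Equation \eqref{flat} reads $\cD T=(v_3+g'u_1)C+D(Q_\eta)E$. Define $T_0$ by
\begin{equation}\label{T}
T=Q_\eta E+v_2C-\tfrac12v_1^2C_v-v_1Z+T_0 .
\end{equation}
Since $Z_v=[X_0,C_v]$, equation \eqref{flat} becomes
\[
\cD T_0=\tfrac12v_1^3C_{vv}+\tfrac32v_1^2[X_0,C_v]+v_1[X_0,Z]+g'u_1C .
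\]
The right side has order at most one, so $T_0=T_0(u)$. We now compare powers of
$u_1$. The cubic term gives $C_{vv}=0$, that is,
\[
X_0=e_1+ue_2+\Phi H,\qquad C=e_2+fH,
\]
with $e_1,e_2,H$ independent of $u$. With $E_1=[E,T_0]$ the other terms give
\begin{equation}\label{WE}
3[X_0,H]=\rho E_1,\qquad T_0'=\ph[X_0,Z]+g'C,\qquad [X_0,T_0]+\kappa E_1=0 .
\end{equation}
Conversely, these conditions imply \eqref{flat}.

As $1,u,\Phi$ are linearly independent, $E$ commutes with $e_1,e_2,H$. By the
first two equations in \eqref{WE}, $E_1$ commutes with $E$ and does not depend on
$u$. Bracketing the third with $E$ shows that $E_1$ commutes with $e_1,e_2,H$ as
well. The first equation now shows that $H$ commutes with every commutator in
the algebra generated by $e_1,e_2,H$, and that $Z'=\frac13\rho^{-2}E_1$.

It follows that $Y_i=[e_i,Z]$ does not depend on $u$, that
$[e_1,Y_2]=[e_2,Y_1]$, and that
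\[
M:=[X_0,[X_0,Z]]=[e_1,Y_1]+2u[e_1,Y_2]+u^2[e_2,Y_2],\qquad [C,[X_0,Z]]=\tfrac12M' .
\]
Also $[H,T_0]'=g'[H,C]=-\frac13\rho'g'E_1$. Hence
$[H,T_0]=H_1-\frac13(\rho g'-h)E_1$ with $H_1$ independent of $u$.
Differentiating the third equation in \eqref{WE} once and twice, we obtain
\begin{gather}
[C,T_0]+\ph M+g'Z+\kappa'E_1=0,\label{d1}\\
\ph H_1+\Lambda(M)+g''Z-\tfrac23\ph hE_1=0 .\label{d2}
\end{gather}

\emph{Step 2: $E_1=0$.} Only special $f$ need be considered. The bracket
$[X_0,H]$ is affine in $u$. If $\eps\neq0$, then $\rho$ is not affine, so $E_1=0$
by \eqref{WE}. If $\eps=0$, divide \eqref{d2} by $\ph$:
\[
H_1+\tfrac32(M/\rho^2)_s+h_sZ-\tfrac23hE_1=0 .
\]
Here $(M/\rho^2)_{sss}=0$ and $Z_s=\frac13E_1$, so applying $\partial_s^2$ leaves
$h_{sss}Z=0$. By \eqref{crit} and analyticity, $Z=0$, and again $E_1=0$.

Thus $E$ is central, $H$ commutes with $e_1,e_2$, and $Z=[e_1,e_2]$. Bracketing
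$[X_0,T_0]=0$ with $H$ shows that $H_1=[H,T_0]$ commutes with $e_1,e_2$ too.

\emph{Step 3: the algebra $\fn$ generated by $e_1,e_2$.} We compare linearly
independent functions of $u$ in \eqref{d2}.

Let $g''\notin\cL$. If $g''\notin\cL+\R\ph$, then $Z=0$, and so $M=0$ and
$H_1=0$. Otherwise $g''=\Lambda(q)+\mu\ph$ with $\mu\ne0$ and $\ph\notin\cL$. Then
$H_1=-\mu Z$, so $Z$ commutes with $e_1,e_2$. This gives $M=0$ and
$(g''-\mu\ph)Z=0$. In both cases $\fn$ is spanned by $e_1,e_2,Z$ and contains
$H_1$, and $Z=0$ unless $g''\in\R\ph$.

Let $g''=\Lambda(q)$. By non-integrability $f$ is not special, so $\Lambda$ is
injective. If $\ph\notin\cL$, then $H_1=0$ and $M=-qZ$. If $\ph=\Lambda(q_0)$, then
\begin{equation}\label{M}
M=-qZ-q_0H_1 .
\end{equation}
In both cases $H_1\in\fn$. The span of $e_1,e_2,Z,Y_1,Y_2,H_1$ is invariant under
$\ad e_1$ and $\ad e_2$, so it equals $\fn$. For $Y=[X_0,Z]=Y_1+uY_2$ the Jacobi
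identity gives
\begin{equation}\label{ZY}
[Z,Y]=\tfrac12[X_0,M']-[C,M]=qY_2-\tfrac12q'Y .
\end{equation}
Apply $\ad X_0$ to this in the case \eqref{M}. The left side gives
$[Y,Y]+[Z,M]=0$, and the right side gives
$\frac12(qM'-q'M)=\frac12(q'q_0-qq_0')H_1$. So $H_1=0$ unless $q\in\R q_0$, that
is, unless $g''\in\R\ph$.

\emph{Step 4: the count.} Fix a value $u_*$ of $u$ and put $S=T_0(u_*)$. The
brackets of $S$ with $X_0(u_*)$, $C(u_*)$ and $H$ lie in $\fn$, by \eqref{WE},
\eqref{d1} and Step~3. Hence $\fn+\R H+\R E+\R S$ is a Lie algebra. It contains all
values of $X$ and $T$, by \eqref{T} and \eqref{WE}. By Step~3 its dimension is at
most $r+2$.
\end{proof}

\begin{thm}\label{main}
Every non-integrable equation \eqref{fg} has a normal transitive covering $\cU$
with $r\le6$ nonlocal variables $w$, where $r$ is given by \eqref{r}. If
$g''\notin\cL$, these are the potentials of $u$ and $\Phi$, and of the laws
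\eqref{xlaw} and \eqref{eta} when the latter are present. If $g''\in\cL$, any
normal transitive covering with $r$ variables can serve as $\cU$. The covering
$\cU$ is universal in the following sense.
\begin{enumerate}
\item[(i)] The general solution $z$ of the equations of any covering is locally a
function of $x$, $t$, $w$, finitely many $u_j$, and $\dim z$ arbitrary constants.
\item[(ii)] Every conservation law of any covering becomes trivial when the
variables $w$ are adjoined. The covering $\cU$ itself has no nontrivial
conservation laws.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence.} For $g''\notin\cL$ the stated covering is normal. It is
transitive, since $e_1=\partial_x$, $T$, $e_2$, $H$, together with $E$ and $Z$
when the corresponding laws are present, form a frame.

Let $g''=\Lambda(q)$ with $q=q_{11}+2q_{12}u+q_{22}u^2$. An affine term in $g$ is
removed by a change $x\mapsto x+\beta t$, so by \eqref{Lam} we may assume
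$g=qf-\frac12q'\Phi$. Consider the brackets
\begin{gather*}
[e_1,e_2]=Z,\qquad [e_i,Z]=Y_i,\qquad [e_i,Y_j]=-q_{ij}Z,\\
[Z,Y_j]=q_{1j}Y_2-q_{2j}Y_1,\qquad [Y_1,Y_2]=\det(q_{ij})Z ,
\end{gather*}
where $q_{21}=q_{12}$. For positive definite $(q_{ij})$ they are realized in
$\mathfrak{so}_3\oplus\R^2$: take $e_1,e_2$ whose first components have Gram
matrix $(q_{ij})$ and whose second components form a basis. The Jacobi identities
are polynomial in $q_{ij}$, so they hold for all $q$. Add central elements $H$
and $S$.

Realize this algebra by left-invariant fields on a local Lie group. Let $(x,t)$ be
the homomorphism to $\R^2$ that sends $e_1$ to $\partial_x$, $S$ to $\partial_t$
and the other basis elements to zero, and complete it to coordinates $(x,t,w)$.
Put $X=e_1+ue_2+\Phi H$, and define $T$ by \eqref{T} with
\[
T_0=S+ge_2+fY_1+\Psi Y_2+\bigl(\textstyle\int fg'du\bigr)H .
\]
The first two equations in \eqref{WE} hold, and the left side of the third is
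\begin{equation}\label{XT}
[X,T_0]=[X,S]+gZ+fM-\tfrac12\Phi M' .
\end{equation}
It vanishes because $M=-qZ$. This settles the case $r=5$.

If $r=6$, then $g''=\mu\ph$ and $\ph=\Lambda(q_0)$. For $\mu\ne0$ adjoin the
potential $w_6$ of \eqref{xlaw}. The covering remains transitive, because now
$H_1=-\mu\partial_{w_6}$. For $\mu=0$ we have $q=0$ and $g=0$, and we use instead
the algebra with one more basis element $H_1$ and the nonzero brackets
\[
[e_1,e_2]=Z,\quad [e_i,Z]=Y_i,\quad [e_i,Y_j]=-(q_0)_{ij}H_1,\quad
[e_i,S]=-\alpha_iH_1,\quad [H,S]=H_1 .
\]
Here $\alpha_1+\alpha_2u=\Phi-q_0f+\frac12q_0'\Phi$, which is affine by
\eqref{Lam}. The only nontrivial Jacobi identity is the one for $e_1,e_2,Z$, and
it holds as $(q_0)_{ij}$ is symmetric. Now $M=-q_0H_1$, so \eqref{XT} vanishes
again.

\emph{Universality.} Take any covering, whose equations may also involve $w$, and
consider its variables $z$ together with $w$. By Proposition~\ref{prop1} we may
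assume that the combined covering is normal. By Proposition~\ref{prop2} its
algebra has dimension at most $r+2$. The projection of this algebra spans every
tangent space of the $(r+2)$-dimensional $(x,t,w)$-space. So the algebra defines
an involutive distribution of rank $r+2$ transversal to the $z$-directions.

By the Frobenius theorem there are first integrals $c(x,t,w,z)$ with
$\det(\partial c/\partial z)\ne0$. They satisfy $D_xc=D_tc=0$. Solving for $z$ and
undoing the change of variables proves (i).

For (ii), include the potential of the given law among the $z$. Some first
integral has nonzero derivative with respect to this potential. Setting it equal
to a constant and solving for the potential gives a function $\Theta$ of the
other variables with $D_x\Theta=P$ and $D_t\Theta=Q$.
\end{proof}

We can also tell at which stage each conservation law appears. Let $\fg$ be the
algebra of $\cU$, and let $\fg_0$ be its $r$-dimensional ideal annihilating $x$
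and $t$. The next statement is an analogue of the relation between the
fundamental group and the first cohomology, in the spirit of \cite{I}.

\begin{cor}\label{count}
Each subalgebra $\fk\subset\fg_0$ defines a covering $\cU/\fk$, and $\cU/\fg_0$ is
equation \eqref{fg} itself. Modulo trivial ones, the conservation laws of
$\cU/\fk$ form the space $(\fk/[\fk,\fk])^*$. Adjoining their potentials gives
$\cU/[\fk,\fk]$.
\end{cor}

\begin{proof}
A basis of $\fg$ is a frame, so $\fg$ consists of the left-invariant fields on a
local Lie group. The right-invariant fields $\xi$ corresponding to $\fk$ commute
with $D_x,D_t$ and annihilate $x,t$. Their invariants define $\cU/\fk$.

A function on $\cU$ annihilated by $D_x$ and $D_t$ is independent of the $u_j$ by
\eqref{normal}, and is then constant by transitivity. By Theorem~\ref{main}, a
conservation law of $\cU/\fk$ therefore equals $(D_x\Theta,D_t\Theta)$ for a
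function $\Theta$ on $\cU$, unique up to a constant. Each $\xi\Theta$ is
annihilated by $D_x,D_t$, so it is constant. The functional
$\xi\mapsto\xi\Theta$ vanishes on $[\fk,\fk]$, and it is zero exactly when the law
is trivial on $\cU/\fk$. By the Frobenius theorem every functional vanishing on
$[\fk,\fk]$ arises from some $\Theta(x,t,w)$. These functions complete the
invariants of $\fk$ to those of $[\fk,\fk]$.
\end{proof}

We now specialize to \eqref{kmn}, where $f=au^n$, $g=bu^m$ and
$\Phi=au^{n+1}/(n+1)$, with $\Phi=a\ln u$ for $n=-1$. The cases $m=0,1$ reduce to
$b=0$, the second by $x\mapsto x+bt$. So we assume $m\ne0,1$ whenever $b\neq0$.
Below, $w_i$ is the potential of $(P_i,Q_i)$, with $P_1=u$, $P_2=\Phi$ and
$Q_1,Q_2$ as in \eqref{Q12}. We put
\[
P_{ij}=w_iP_j-w_jP_i,\qquad Q_{ij}=w_iQ_j-w_jQ_i ,
\]
and $\psi_3,\psi_4$ denote solutions of $\psi''+\lambda\psi=0$ with
$\psi_3\psi_4'-\psi_3'\psi_4=1$.

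\begin{thm}\label{list}
The universal covering of a non-integrable equation \eqref{kmn} consists of
$w_1,w_2$ and the following variables.
\begin{enumerate}
\item[(a)] For $n\in\{1,-\frac12,-2\}$: the potential of $P_3=\eta$ and, if
$(m,n)=(\frac12,-\frac12)$, also that of $P_4=xu+btu^{1/2}$.
\end{enumerate}
In the remaining cases $n\notin\{1,-\frac12,-2\}$.
\begin{enumerate}
\item[(b)] For $b\ne0$ and $m=n$, with $\lambda=b/a$: the potentials of
\begin{align*}
P_i&=\psi_i(x)u, & Q_i&=\psi_i(x)v_2-\psi_i'(x)v_1\quad(i=3,4),\\
P_5&=P_{34}, & Q_5&=Q_{34}+2\Psi .
\end{align*}
\item[(c)] For $b=0$: the potentials of
\begin{align*}
P_3&=xu, & Q_3&=xv_2-v_1,\\
P_4&=x^2u, & Q_4&=x^2v_2-2xv_1+2f,\\
P_5&=P_{13}, & Q_5&=Q_{13}+2\Psi,\\
P_6&=P_{14}+4(2n+1)t\Phi, & Q_6&=Q_{14}+4x\Psi+4(2n+1)tQ_2,
\end{align*}
where $8ax$ is to be subtracted from $Q_6$ if $n=-1$.
\item[(d)] For $b\ne0$ and $m=n+2$, with $\lambda=b(n+1)/(an)$: the potentials of
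\begin{align*}
P_i&=\psi_i(w_1), & Q_i&=\psi_i'(w_1)v_1+\lambda\psi_i(w_1)\Psi\quad(i=3,4),\\
P_5&=P_{34}, & Q_5&=Q_{34}-2f .
\end{align*}
\item[(e)] For $b\ne0$ and $m=n+1$, with $\lambda=b(n+1)/(a(2n+1))$: the potential
of $P_3=xu+btu^{n+1}$, and an $SL_2$-valued fundamental matrix of
\[
\psi_{xx}+\tfrac12\lambda u\psi=0,\qquad \psi_t=\lambda\bigl(f\psi_x-\tfrac12v_1\psi\bigr).
\]
\item[(f)] For $b\neq0$ and all other $m$: none.
\end{enumerate}
In every case the $P_i$ that contain no nonlocal variables give a basis of the
local conservation laws modulo trivial ones. Adjoining potentials repeatedly
produces the other $P_i$ and nothing more.
\end{thm}

\begin{proof}
By \eqref{powers}, (a) and (f) are the cases with $g''\notin\cL$. They are
contained in Theorem~\ref{main}, and $\fg_0$ is abelian for them. In the other
cases $g''=\Lambda(q)$, where $q=0$ in (c) and $q$ is a nonzero multiple of
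$u^{m-n}$ otherwise. Also $\ph=\Lambda(q_0)$ with $q_0$ a multiple of $u$. So $r=5$
in (b), (d) and $r=6$ in (c), (e), which matches the number of listed variables.

We check that the formulas define coverings. In (b) and (c), the laws with
$i=3,4$ follow by differentiation. So do those in (d), where $g=\lambda u\Psi$.
For the rest use
\[
D_tP_{ij}=D_xQ_{ij}+2(Q_iP_j-Q_jP_i).
\]
In (d), $Q_3P_4-Q_4P_3=-v_1$. In (b) and (c), let $\omega(x)$ be the Wronskian of
$P_i/u$ and $P_j/u$. Then
\[
Q_iP_j-Q_jP_i=u(\omega v_1-\omega'f)=D_x(\omega\Psi)-\omega'(2uf-\Phi).
\]
Here $\omega=1$ for $P_5$ and $\omega=2x$ for $P_6$, while $2uf-\Phi$ equals
$(2n+1)\Phi$, plus $2a$ if $n=-1$. In (e), the law with density $P_3$ is
\eqref{xlaw}. The linear system there preserves Wronskians, and its
compatibility condition is $u_t=v_3+\lambda(2uv_1+u_1f)$, which is \eqref{kmn}.

These coverings are normal, and we check that they are transitive. The field $T$
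always supplies the $t$-direction. In (b) and (c), $e_1=\partial_x$, and the
components of $e_2,Z,Y_1$ along $w_1,w_3,w_4$ form a nonsingular Wronskian matrix.
Moreover $H=\partial_{w_2}$ and $Y_2=2\partial_{w_5}$, in (c) up to multiples of
$H_1=-4(2n+1)\partial_{w_6}$. Case (d) is the same as (b) with $x,w_1$
interchanged and $e_1,e_2$ interchanged. In (e), the fields $Y_1,Y_2,[Y_1,Y_2]$
span the tangent spaces of $SL_2$, and $e_1,e_2,H,H_1$ supply the directions
$x,w_1,w_2,w_3$. By Theorem~\ref{main} all four coverings are universal.

Finally, $\fg_0$ is spanned by $e_2,H,Z,Y_1,Y_2,H_1$, and \eqref{M}, \eqref{ZY}
determine its derived series. The algebra $[\fg_0,\fg_0]$ is spanned by $Y_2$ in
(b), and by the commuting elements $Y_2,H_1$ in (c). In (d) it is the Heisenberg
algebra spanned by $Z,Y_1,Y_2$. In (e) it is $\mathfrak{sl}_2$, which equals its
own derived algebra. By Corollary~\ref{count}, the numbers of conservation laws at
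successive stages are $(4,1,0)$, $(4,2,0)$, $(2,2,1,0)$ and $(3,0)$ respectively.
The listed laws attain these numbers, and they are independent by transitivity.
\end{proof}

The local part of (b) and (c) recovers the theorem of \cite{V}. In (b) the
function $\psi_4w_3-\psi_3w_4$ is mapped to $u$ by $D_x^2+\lambda$. Thus
$P_5=u\,(D_x^2+\lambda)^{-1}u$ is the nonlocal momentum of \cite{RZ,Hy}. By
Theorem~\ref{main}, every conservation law of $K(2,2)$, or of any other $K(m,m)$
with $m>1$ and $b\ne0$, in any covering becomes trivial once the potentials of
these five laws are introduced.

Theorem~\ref{main} also applies to zero-curvature representations of any size and
order, since these are linear coverings. For a non-integrable equation
\eqref{kmn} outside case (e), their wave functions are expressed through the at
most six quadratures listed in Theorem~\ref{list}.

We close with the limits of the result. It covers every nonlocal variable that
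belongs to a finite system closed under $D_x$ and $D_t$, and hence every tower of
potentials. It makes no claim about variables that belong to no such system, for
example the integral of a density whose time derivatives require infinitely many
new variables.

\end{document}
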